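\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Generically rigid frameworks on curved manifolds]{A characterisation of generically rigid frameworks on curved manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 53C22\\
Key words and phrases: bar-joint framework, infinitesimal rigidity, geodesic, Killing field}

\begin{abstract}
Laman's counting characterisation of generic rigidity fails in Euclidean spaces of dimension at least $3$. We show that such a characterisation holds, in every dimension $d$, for frameworks with geodesic bars on any analytic Riemannian manifold which is free of rotations in a precise local sense. On a simply connected manifold of this kind with $k$ independent Killing fields, the generically isostatic graphs are the $(d,k)$-tight graphs. The hypothesis holds for all surfaces of non-constant curvature, for ellipsoids of any dimension with distinct axes, and for the geometry $\mathrm{Sol}$. It can fail only if the geodesic flow has non-commuting local rational integrals. For straight bars we obtain the $(d,0)$-tight characterisation on every smooth $d$-dimensional complete intersection in $\bR^N$, $N\geq 2d$, whose degrees are at least $d+3$. The proofs determine the flexes of generic circuits directly, without Henneberg constructions.
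\end{abstract}

\maketitle

\section{Introduction}

Suppose that the joints of a framework move in a space of dimension $d$ which has $k$ independent rigid motions. Counting degrees of freedom suggests that a generic framework should be minimally rigid, or isostatic, exactly when its graph is \emph{$(d,k)$-tight}. This means that $|E|=d|V|-k$ and that no subgraph with an edge exceeds the corresponding count. For the plane this is the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}. In $\bR^d$ with $d\geq3$ it is false, the double banana being the standard counterexample in $\bR^3$. It is natural to ask in which spaces the count is correct.

Nixon, Owen and Power \cite{NOP1,NOP2} showed that, apart from small complete graphs, it is correct for straight bars with joints on an irreducible algebraic surface in $\bR^3$ with $k\geq1$. In \cite{NOP2} they point to two further settings, namely manifolds in higher dimensional spaces and frameworks whose bars are geodesics. Geodesic bars go back to Whiteley's work on flat surfaces \cite{Whi}. Characterisations are known for the sphere and the hyperbolic plane \cite{SW}, for flat tori \cite{MT,Ross} and for closed hyperbolic surfaces \cite{DLM}. Adrian-Himmelmann \cite{AH} has developed the infinitesimal theory, including the necessary count, for general Riemannian manifolds. The characterisations just listed for geodesic bars all concern dimension $2$ and constant curvature, and we know of none for a given metric of variable curvature.

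Our main result says that, in every dimension, the count can fail only in the presence of a weak form of rotation. A \emph{hidden rotation} of an analytic Riemannian manifold $\M$ is a non-zero finite sum
\[
Y(x,y)=\sum_{i=1}^r\phi_i(x)Y_i(y),
\]
with analytic functions $\phi_i$ and analytic vector fields $Y_i$ on a small ball, such that for each $x$ the field $Y(x,\cdot)$ is tangent to all the spheres with centre $x$. An example in $\bR^d$ is $(y_1-x_1)\partial_{y_2}-(y_2-x_2)\partial_{y_1}$. We say that $\M$ is \emph{rotation-free} if it has no hidden rotation. The \emph{type} of $\M$ is the number of independent local Killing fields.

\begin{thm}\label{main}
Let $\M$ be a connected rotation-free analytic Riemannian manifold of dimension $d\geq 2$ and type $k$, and suppose that $\M$ is simply connected or that $k=0$. Let $G$ be a simple graph. Then a generic geodesic framework $(G,p)$ is isostatic on $\M$ if and only if $G$ is $(d,k)$-tight.
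\end{thm}

The metric is fixed here, and only the joints are generic. The bars need not be short or minimising. Theorem \ref{general} gives the statement for arbitrary fundamental group. The following criteria allow the hypothesis to be verified.

\begin{thm}\label{criteria}
A connected analytic Riemannian manifold of dimension $d\geq2$ is rotation-free in each of the following cases.
\begin{enumerate}
\item[(a)] $d=2$ and the curvature is not constant.
\item[(b)] Over some ball, any two first integrals of the geodesic flow which are rational in the momenta Poisson commute.
\item[(c)] Some two points are joined by $d$ mutually homotopic geodesics, along none of which they are conjugate, with linearly independent initial velocities.
\end{enumerate}
\end{thm}

By (b), a failure of the count forces the geodesic flow to have non-commuting conservation laws, such as linear and angular momentum in $\bR^3$. From (c) we deduce that the isostatic graphs on a $d$-dimensional ellipsoid with distinct axes are the $(d,0)$-tight graphs, and that those in the Thurston geometry $\mathrm{Sol}$ are the edge-disjoint unions of three spanning trees. Part (a) removes the hypothesis altogether in dimension $2$.

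\begin{thm}\label{surfaces}
Let $G$ be a simple graph with at least two vertices. A generic geodesic framework $(G,p)$ on a simply connected analytic Riemannian surface of type $k$ is isostatic if and only if $G$ is $(2,k)$-tight. On a closed analytic surface of negative Euler characteristic and non-constant curvature it is isostatic if and only if $G$ is $(2,0)$-tight.
\end{thm}

We also obtain a theorem in all dimensions for the straight bars of \cite{NOP1,NOP2}. Call a $d$-dimensional subvariety of complex projective $N$-space a \emph{smooth complete intersection} if it is defined by $N-d$ forms whose Jacobian matrix has rank $N-d$ at each of its points.

\begin{thm}\label{straight}
Let $N\geq 2d$ and let $\M\subseteq\bR^N$ be a connected component of the real affine part of a smooth $d$-dimensional complete intersection defined by real forms of degrees at least $d+3$. Then a generic framework with straight bars is isostatic on $\M$ if and only if its graph is $(d,0)$-tight.
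\end{thm}

The bound $N\geq2d$ is sharp. The closest earlier results are those of Cruickshank, Guler, Jackson and Nixon \cite{CGJN} and of Jackson, Nixon and Tanigawa \cite{JNT}. They obtain this count when the tangent spaces at the joints are chosen generically, independently of the joints. On a given variety the joints determine the tangent spaces.

The proof of Theorem \ref{main} has two steps. First we fix all the joints of a circuit except the ends $x,y$ of one bar. Every other row of the rigidity matrix then depends on $x$ alone or on $y$ alone. In the absence of hidden rotations, it follows that a flex of the circuit is determined by its value at one joint. Secondly, we delete adjacent pairs of vertices one pair at a time. A dimension count shows that one of these deletions releases no freedom, and this forces every flex to come from a Killing field. Linear independence of edge functions over a smaller field was used for conic frameworks by Cros, Amblard, Prieur and Da Rocha \cite{CAPD}, and our first step is in a similar spirit.

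Section \ref{s:defs} contains the definitions and Section \ref{s:graphs} the graph theory that we need. Hidden rotations are introduced formally in Section \ref{s:sep}, and the flexes of circuits are determined in Section \ref{s:circuits}. Section \ref{s:criteria} proves Theorem \ref{criteria} and treats the examples. Theorems \ref{main} and \ref{surfaces} are deduced in Section \ref{s:main}, and Theorem \ref{straight} is proved in Section \ref{s:straight}. The last section describes what remains open.

\section{Frameworks on Riemannian manifolds}\label{s:defs}

Except in Section \ref{s:straight}, $\M$ is a connected real analytic Riemannian manifold of dimension $d\geq2$, not necessarily complete. Graphs are finite, simple and non-empty. By a \emph{ball} we mean a strongly convex open metric ball which is a normal neighbourhood of each of its points. Balls form a base for the topology and carry analytic coordinates. If $B$ is a ball then $f(x,y)=\frac12\operatorname{dist}(x,y)^2$ is analytic on $B\times B$, and $\nabla_yf=-\exp_y^{-1}x$.

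We often use the following facts about a matrix of analytic functions on a connected manifold, with finitely many columns. It attains its maximum rank on a dense open set of full measure. If this rank is less than the number of columns then, by Cramer's rule, it has a non-zero analytic kernel vector.

\begin{defn}
A \emph{bar} is a non-constant geodesic $\gamma:[0,1]\to\M$ along which $\gamma(0)$ and $\gamma(1)$ are not conjugate. A \emph{geodesic framework} $(G,p)$ consists of a graph $G=(V,E)$, a point $p_v\in\M$ for each vertex, and a bar $\gamma_e$ joining $p_v$ to $p_w$ for each edge $e=vw$.
\end{defn}

Given a framework, choose balls $U_v\ni p_v$ so small that each $\gamma_e$ extends to a locally unique analytic family of bars $\gamma_e(x,y)$ from $x\in U_v$ to $y\in U_w$. Each $q\in U=\prod_vU_v$ then determines a framework $(G,q)$. Let $f_e(x,y)$ be half the squared length of $\gamma=\gamma_e(x,y)$. The first variation formula is
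\begin{equation}\label{variation}
df_e(\xi,\eta)=\ip{\eta}{\gamma'(1)}-\ip{\xi}{\gamma'(0)},\qquad \xi\in T_x\M,\ \eta\in T_y\M .
\end{equation}

\begin{defn}
The \emph{rigidity matrix} $R_\M(G,q)$ is the $|E|\times d|V|$ Jacobian matrix of $q\mapsto(f_{vw}(q_v,q_w))_{vw\in E}$. The vectors in its kernel are the (infinitesimal) \emph{flexes}. The framework is \emph{independent} if the rows are linearly independent, \emph{infinitesimally rigid} if every flex is the restriction of a Killing field of $\M$, and \emph{isostatic} if it is both.
\end{defn}

For the relation with continuous rigidity see \cite{AH}. We need the following extension theorem.

\begin{thm}[Nomizu \cite{Nom}]\label{nomizu}
A Killing field on a connected open subset of a simply connected analytic Riemannian manifold extends uniquely to the whole manifold.
\end{thm}

Thus germs of Killing fields can be continued along paths, and the result depends only on the homotopy class of the path. The space of germs has the same dimension $k$ at every point, and this is the \emph{type} of $\M$.

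Let $H$ be a connected subgraph of $G$. A \emph{Killing field along $H$} is a family of Killing fields $X_v$ on $U_v$, for $v\in V(H)$, such that $X_w$ is the continuation of $X_v$ along $\gamma_{vw}$ for each edge $vw$ of $H$. Write $k(H)$ for the dimension of the space of such families. If $\M$ is simply connected, or if $k=0$, then $k(H)=k$. For a Killing field $X$ the quantity $\ip{X}{\gamma'}$ is constant along any geodesic $\gamma$. So \eqref{variation} shows that $(X_v(q_v))$ is a flex of $(H,q)$, and we call it a \emph{Killing flex}.

\begin{defn}
The framework $(G,p)$ is \emph{generic} if, for every subgraph $H$, the rank of $R_\M(H,q)$ on $U$ is greatest at $q=p$, and, for every vertex $v$, the rank of the evaluation map $X\mapsto X(x)$ on the Killing fields of $U_v$ is greatest at $x=p_v$.
\end{defn}

The generic points form a dense open subset of $U$ of full measure, and they all define the same row matroid on $E$. A \emph{circuit} is the subgraph formed by a minimal dependent set of edges in this matroid. Circuits are connected. If $\M$ is complete then almost every $p\in\M^V$, with the shortest geodesics as bars, gives a generic framework.

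In constant curvature and dimension $2$ the answer is classical.

\begin{thm}[\cite{Lam,PG,SW}]\label{laman}
A generic framework in the Euclidean plane, the round $2$-sphere or the hyperbolic plane is independent if and only if $|E(H)|\leq2|V(H)|-3$ for every subgraph $H$ with an edge.
\end{thm}

\section{Sparse and dense graphs}\label{s:graphs}

\begin{defn}
A graph $G$ is \emph{$(d,k)$-sparse} if $|E(H)|\leq d|V(H)|-k$ for each subgraph $H$ with an edge. It is \emph{$(d,k)$-tight} if also $|E(G)|=d|V(G)|-k$. For an integer $j\geq1$, a graph $H$ is \emph{$j$-dense} if $|E(H)|>j(|V(H)|-1)$.
\end{defn}

For $0\leq k\leq d$ it is enough to test sparsity on connected subgraphs. In this range the sparse edge sets form a matroid whose rank can be computed in polynomial time \cite{LS}. By the theorem of Nash-Williams and Tutte \cite{NW,Tut}, the $(d,d)$-tight graphs are the edge-disjoint unions of $d$ spanning trees, and every $2d$-edge-connected graph contains $d$ edge-disjoint spanning trees.

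The next lemma takes the place of an inductive construction.

\begin{lem}\label{pair}
Let $H$ be a $j$-dense graph with no $j$-dense proper subgraph. Then $H$ is connected, and there are an edge $vw$ and a component $H'$ of $H-v-w$ which contains a neighbour of $v$ and a neighbour of $w$. If $j\geq2$ then $H'$ may be chosen to be $(j-1)$-dense.
\end{lem}

\begin{proof}
Let $n=|V(H)|$. Since $H$ is simple we have $n\geq3$, and by minimality $|E(H)|=j(n-1)+1$. If $H$ were the union of two proper subgraphs with at most one common vertex then one of them would be $j$-dense. So $H$ is $2$-connected. Hence, for any edge $vw$, every component of $H-v-w$ contains neighbours of both $v$ and $w$.

Let $j\geq2$. The degree sum is less than $2jn$, so some vertex $v$ has degree at most $2j-1$. Let $w$ be any neighbour of $v$. At most $(2j-1)+(n-2)$ edges meet $\{v,w\}$. The graph $H-v-w$ therefore has $n-2$ vertices and at least
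\[
j(n-1)+1-(n+2j-3)=(j-1)(n-3)+1
\]
edges. It is $(j-1)$-dense, and so one of its components is too.
\end{proof}

\section{Separable functions and hidden rotations}\label{s:sep}

Let $A$ and $B$ be balls. A function on $A\times B$ is \emph{separable} if it is a finite sum $\sum a_i(x)b_i(y)$ with $a_i,b_i$ analytic. A vector or covector field is separable if its coordinates are. The separable functions form an integral domain, and we write $\K(A,B)$ for its field of fractions.

\begin{lem}\label{shrink}
Let $A'\subseteq A$ and $B'\subseteq B$ be balls. If analytic functions $h_1,\dots,h_m$ on $A\times B$ are linearly dependent over $\K(A',B')$ then they are linearly dependent over $\K(A,B)$.
\end{lem}

\begin{proof}
Write the relation as $\sum_{i,j}a_i(x)b_{ij}(y)h_j(x,y)=0$, with the $a_i$ linearly independent over $\bR$ and the $b_{ij}$ not all zero. Regard this as a linear system for the $b_{ij}$, with one equation for each $x\in A'$. Its coefficients are analytic on $B$. Its maximal minors vanish on $B'$, and hence on $B$, so it has a non-zero solution which is analytic on $B$. Since the $a_i$ are independent, this gives a non-trivial relation over $\K(A',B)$. Now repeat the argument with the variables exchanged.
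\end{proof}

\begin{defn}
A \emph{hidden rotation} on a ball $B$ is a non-zero separable field $Y(x,y)\in T_y\M$ on $B\times B$ with $\ip{Y}{\nabla_yf}=0$. The manifold $\M$ is \emph{rotation-free} if no ball has a hidden rotation.
\end{defn}

So $B$ has a hidden rotation exactly when $\partial f/\partial y_1,\dots,\partial f/\partial y_d$ are dependent over $\K(B,B)$. By Lemma \ref{shrink} and the connectedness of $\M$, either every ball has one or none does.

\begin{lem}\label{isotropy}
If $\M$ is rotation-free then a germ of a Killing field at a joint of a generic framework is determined by its value there. In particular $k\leq d$.
\end{lem}

\begin{proof}
Let $X_1,\dots,X_k$ be a basis for the Killing fields on $U_v$. If evaluation is not injective at $p_v$ then it is injective nowhere on $U_v$. So there are analytic functions $\phi_i$, not all zero, with $\sum\phi_i(x)X_i(x)=0$. A Killing field vanishing at $x$ is tangent to the spheres about $x$, and so $\sum\phi_i(x)X_i(y)$ is a hidden rotation.
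\end{proof}

Although the definition involves only short geodesics, it controls all bars.

\begin{lem}\label{long}
Let $\M$ be rotation-free and let $e=vw$ be an edge of a framework. Then $\partial f_e/\partial y_1,\dots,\partial f_e/\partial y_d$ are linearly independent over $\K(U_v,U_w)$, and so are $\partial f_e/\partial x_1,\dots,\partial f_e/\partial x_d$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first claim. Suppose that $\sum_{i=1}^r\phi_i(x)Y_i(y)$ is non-zero and orthogonal to $\nabla_yf_e$, with the $\phi_i$ linearly independent. Let $W$ be the open set of $(y,\xi)\in T\M$ for which $\exp_y\xi$ is defined and lies in $U_v$. Call $(y,\xi)\in W$ \emph{degenerate} if the $rd$ functions
\[
\zeta\mapsto\phi_i(\exp_y\zeta)\,\zeta_a,\qquad 1\leq i\leq r,\ 1\leq a\leq d,
\]
are linearly dependent near $\xi$ in $T_y\M$. Here the $\zeta_a$ are linear coordinates on $T_y\M$.

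Let $O\times Z\subseteq W$ be a connected product open set in a local trivialisation of $T\M$. Evaluating these functions at $rd$ points of $Z$ and taking the determinant gives an analytic function $\Delta$ on $O\times Z^{rd}$. A point $(y,\xi)\in O\times Z$ is degenerate if and only if $\Delta(y,\cdot)=0$. So if the degenerate set has an interior point in $O\times Z$ then it contains all of $O\times Z$. Its interior $W_0$ is therefore both open and closed in $W$.

Let $\gamma=\gamma_e$. By \eqref{variation}, a point $(y,\xi)$ near $(\gamma(1),-\gamma'(1))$ is degenerate whenever some $Y_i(y)\neq0$. Hence $(\gamma(1),-\gamma'(1))\in W_0$. The path $s\mapsto(\gamma(s),-s\gamma'(s))$ lies in $W$, so $(p_v,0)\in W_0$ as well.

Thus, on a small ball $B$ about $p_v$, the functions $x\mapsto\phi_i(x)\,\partial f/\partial y_a(x,y)$ are linearly dependent for every $y\in B$. The coefficients of a dependence can be chosen to be analytic in $y$ and not all identically zero. Since the $\phi_i$ are independent on $B$, this gives a hidden rotation, a contradiction.
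\end{proof}

\section{Flexes of generic circuits}\label{s:circuits}

In this section $\M$ is rotation-free and $(G,p)$ is a generic framework on $\M$.

\subsection{Strong flexes}
Let $e=vw$ be an edge. Among the $2d$ partial derivatives of $f_e$ choose a maximal subset $g_1,\dots,g_r$ which is linearly independent over $\K(U_v,U_w)$. After clearing denominators we have
\begin{equation}\label{hull}
h\,df_e=g_1\alpha_1+\dots+g_r\alpha_r,
\end{equation}
where $h$ is a non-zero separable function and the $\alpha_i$ are separable covector fields on $U_v\times U_w$. Let
\[
D_e(x,y)=\bigcap_i\ker\alpha_i(x,y)\subseteq T_x\M\oplus T_y\M .
\]

\begin{lem}\label{D}
\begin{enumerate}
\item[(i)] A separable vector field $Z$ on $U_v\times U_w$ with $df_e(Z)=0$ takes all its values in $D_e$.
\item[(ii)] On a dense open subset of $U_v\times U_w$ the space $D_e(x,y)$ lies in $\ker df_e$ and projects injectively to each of $T_x\M$ and $T_y\M$.
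\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $\sum g_i\alpha_i(Z)=0$ with each $\alpha_i(Z)$ separable, and so each $\alpha_i(Z)$ is zero.

The inclusion in (ii) holds wherever $h\neq0$. Suppose that the restrictions of the $\alpha_i$ to $0\oplus T_y\M$ have rank less than $d$ everywhere. Then Cramer's rule gives a non-zero separable $Y$ with $\alpha_i(0,Y)=0$ for all $i$. By \eqref{hull} we have $df_e(0,Y)=0$, contrary to Lemma \ref{long}. So the projection to $T_x\M$ is injective on a dense open set. The other projection is treated in the same way.
\end{proof}

A \emph{strong flex} of $(H,q)$ is a family of vectors $u_v\in T_{q_v}\M$ with $(u_v,u_w)\in D_{vw}(q_v,q_w)$ for every edge $vw$ of $H$. Killing flexes are strong, by (i) applied to $Z=(X_v(x),X_w(y))$. The following lemma is the reason for the definition.

\begin{lem}\label{strong}
If $H$ is a circuit and $q\in U$ is generic then every flex of $(H,q)$ is strong.
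\end{lem}

\begin{proof}
Let $e=vw$ be an edge of $H$. Place $v$ and $w$ at variable points $x$ and $y$, and keep the other joints at their positions in $q$. No other edge meets both $v$ and $w$. So each entry of the rigidity matrix of $H-e$ is a function of $x$ alone or of $y$ alone, and in particular is separable.

This matrix has its greatest rank at $(q_v,q_w)$. Apply Cramer's rule with a largest minor that is non-zero there. We obtain separable vectors $Z^1,\dots,Z^c$ which lie in the kernel for all $(x,y)$, and whose values at $(q_v,q_w)$ span the flexes of $(H-e,q)$.

For $(x,y)$ near $(q_v,q_w)$ the framework is generic, so the row of $e$ is a combination of the other rows of $H$. Hence $df_e(Z^l_v,Z^l_w)$ vanishes near $(q_v,q_w)$, and so vanishes identically. Lemma \ref{D}(i) now shows that every flex $u$ of $(H,q)$ has $(u_v,u_w)\in D_e(q_v,q_w)$.
\end{proof}

\subsection{Deleting adjacent vertices}
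The strong flexes of $(H,q)$ form the kernel of a matrix which is analytic in $q$. Let $s(H)$ be the least dimension of this kernel on $U$. Choose a dense open set $U^\circ\subseteq U$ of generic points at which this least value is attained for every $H$, and at which the conclusion of Lemma \ref{D}(ii) holds for every edge.

Let $H$ be connected and let $q\in U^\circ$. Then every strong flex of $(H,q)$ is a flex, and it is determined by its value at any one vertex. By Lemma \ref{isotropy} the Killing flexes form a space of dimension $k(H)$. So for every connected $H'\subseteq H$ we have
\begin{equation}\label{mono}
k(H)\leq s(H)\leq s(H')\leq d .
\end{equation}
Say that $H$ is \emph{braced} if $s(H)=k(H)$. This means that all strong flexes of $(H,q)$ are Killing flexes for one, and hence for every, $q\in U^\circ$.

\begin{lem}\label{spread}
Let $H$ be connected, let $q\in U^\circ$ and let $u$ be a strong flex of $(H,q)$. If $u_v$ is the value at $q_v$ of a local Killing field for one vertex $v$, then $u$ is a Killing flex. In particular $H$ is braced if it has a connected braced subgraph.
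\end{lem}

\begin{proof}
Let $u_v=X_v(q_v)$, where by Theorem \ref{nomizu} we may take $X_v$ to be defined on $U_v$. Let $vw$ be an edge of $H$ and let $X_w$ be the continuation of $X_v$ along its bar. Both $(u_v,u_w)$ and $(u_v,X_w(q_w))$ lie in $D_{vw}(q_v,q_w)$, so $u_w=X_w(q_w)$. Thus the velocity at every vertex is the value of a local Killing field. These fields are unique by Lemma \ref{isotropy}, and so they are continuations of one another along every edge.
\end{proof}

\begin{lem}\label{ear}
Let $vw$ be an edge of a connected subgraph $H$. Let $H'$ be a connected subgraph of $H-v-w$ containing vertices $a$ and $b$, possibly equal, with $av,bw\in E(H)$. If $s(H)=s(H')$ then $H$ is braced.
\end{lem}

\begin{proof}
Let $q\in U^\circ$ and let $u$ be a strong flex of $(H,q)$. Move $v$ and $w$ to points $x$ and $y$ near $q_v$ and $q_w$, so that the framework remains in $U^\circ$. This does not affect $H'$. The restriction of strong flexes from $H$ to $H'$ is injective, and by hypothesis it is therefore bijective. So $u|_{H'}$ extends to a strong flex of $H$ in the new position.

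The velocity of this extension at $v$ is the unique vector $X$ with $(u_a,X)\in D_{av}(q_a,x)$. It depends only on $x$, and by Cramer's rule it is an analytic vector field $X(x)$, with $X(q_v)=u_v$. Likewise the velocity at $w$ is an analytic vector field $X'(y)$. The flex condition for $vw$ reads
\[
\ip{X(x)}{\gamma'(0)}=\ip{X'(y)}{\gamma'(1)},\qquad\gamma=\gamma_{vw}(x,y).
\]
Apply this with $x$ replaced by $\gamma(t)$, for small $t\geq0$. The corresponding bar is $\gamma|_{[t,1]}$, reparametrised. It follows that $\ip{X(\gamma(t))}{\gamma'(t)}$ does not depend on $t$, and so $\ip{\nabla_\xi X}{\xi}=0$ for $\xi=\gamma'(0)$.

The ends of a bar are not conjugate, so as $y$ varies these vectors $\xi$ fill an open subset of $T_x\M$. The quadratic form $\ip{\nabla_\xi X}{\xi}$ therefore vanishes for every $x$ near $q_v$. Thus $X$ is a Killing field, and Lemma \ref{spread} shows that $u$ is a Killing flex.
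\end{proof}

\begin{lem}\label{dense}
If $H$ is a connected $j$-dense subgraph then $H$ is braced or $s(H)\leq d-j$.
\end{lem}

\begin{proof}
We use induction on $j$. By \eqref{mono} and Lemma \ref{spread} we may replace $H$ by a minimal $j$-dense subgraph. Suppose that $H$ is not braced, and take $H'$ as in Lemma \ref{pair}. Then $H'$ is not braced, by Lemma \ref{spread}. So $s(H')\leq d-j+1$, by \eqref{mono} if $j=1$ and by induction otherwise. Lemma \ref{ear} gives $s(H)<s(H')$.
\end{proof}

\begin{thm}\label{circuits}
Every circuit $H$ satisfies $|E(H)|=d|V(H)|-k(H)+1$. Equivalently, every flex of $(H,p)$ is a Killing flex.
\end{thm}

\begin{proof}
For $q\in U^\circ$ the flexes of $(H,q)$ are exactly its strong flexes, by Lemma \ref{strong}. The rigidity matrix has rank $|E(H)|-1$, so
\[
|E(H)|-1=d|V(H)|-s(H)\geq d(|V(H)|-1).
\]
Thus $H$ is $d$-dense. By Lemma \ref{dense}, either $H$ is braced or $s(H)=0$. In both cases $s(H)=k(H)$.
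\end{proof}

\section{Rotation-free manifolds}\label{s:criteria}

We now prove the three parts of Theorem \ref{criteria}. A hidden rotation will always be written as $Y=\sum_{i=1}^r\phi_i(x)Y_i(y)$ with the $\phi_i$ linearly independent.

\subsection{Surfaces}
The form $\lambda$ in the next proof is the cofactor of a relative Killing vector, a notion from the theory of rational integrals \cite{AHT,Kru}.

\begin{proof}[Proof of Theorem \ref{criteria}(a)]
Let $d=2$ and let $Y$ be a hidden rotation on a ball $B$. We show that the curvature $\kappa$ is constant. Put $\beta=\ip{Y}{\cdot}$ and regard $x$ as a parameter, so that all derivatives are taken in $y$.

In geodesic polar coordinates about $x$ the metric is $d\rho^2+J^2d\theta^2$. The form $\beta$ is a multiple of $\beta_0=J^2d\theta$, which is dual to $\partial_\theta$. We have $(\nabla_\xi\beta_0)(\xi)=JJ_\theta\,d\theta(\xi)^2$. Hence there is a unique $1$-form $\lambda$ with
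\begin{equation}\label{cofactor}
(\nabla_\xi\beta)(\xi)=\lambda(\xi)\beta(\xi)\quad\text{for all }\xi .
\end{equation}
Multiplying $\beta$ by a function $h$ adds $dh/h$ to $\lambda$ and leaves $d\lambda$ unchanged. For $\beta_0$ we have $\lambda=(\partial_\theta\log J)\,d\theta$. So $d\lambda$ is $\omega$ times the area form, where
\[
\omega=J^{-1}\partial_\rho\partial_\theta\log J .
\]

We claim that $\omega(x,y)$ does not depend on $x$. Let $\bL=\bR(\phi_1,\dots,\phi_r)$, a field of functions of $x$, and let $\bF$ be the field of fractions of the analytic functions of $y\in B$. Then $\bL\otimes_\bR\bF$ embeds in the meromorphic functions on $B\times B$. Let $P$ be a normal projective variety over $\bR$ with function field $\bL$. The field $\bR$ is algebraically closed in $\bL$, so the base change $P_\bF$ is an integral normal projective variety whose global regular functions are the elements of $\bF$. Its function field is the field of fractions of $\bL\otimes\bF$. Its local rings are localisations of rings $A\otimes\bF$ with $A\subseteq\bL$, so they are preserved by $\partial/\partial y_1$ and $\partial/\partial y_2$.

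Let $R$ be the local ring of a prime divisor of $P_\bF$. It is a discrete valuation ring. After rescaling $\beta$ we may assume that its coefficients $\beta_1,\beta_2$ lie in $R$ and that one of them, say $\beta_1$, is a unit. The Christoffel symbols lie in $\bF$, so the left side of \eqref{cofactor} is $c_0\xi_1^2+c_1\xi_1\xi_2+c_2\xi_2^2$ with each $c_i\in R$. Then $\lambda_1=c_0/\beta_1$ and $\lambda_2=(c_1-\lambda_1\beta_2)/\beta_1$ lie in $R$, and hence so does $\omega$. Thus $\omega$ is a rational function on $P_\bF$ with no polar divisor. It follows that $\omega\in\bF$, as claimed.

Write $\kappa=\kappa(x)+\kappa_1(\theta)\rho+O(\rho^2)$, where $\kappa_1(\theta)=d\kappa_x(\cos\theta,\sin\theta)$. The Jacobi equation $J_{\rho\rho}=-\kappa J$ gives
\[
\log J=\log\rho-\tfrac16\kappa(x)\rho^2-\tfrac1{12}\kappa_1(\theta)\rho^3+O(\rho^4),
\]
and so $\omega=-\frac14\kappa_1'(\theta)\rho+O(\rho^2)$. Letting $y\to x$ shows that the function $\omega\in\bF$ vanishes at almost every point $x$. So $\omega=0$. The expansion then gives $\kappa_1'=0$, that is $d\kappa_x=0$, for almost every $x\in B$. By analyticity $\kappa$ is constant on $\M$.
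\end{proof}

\subsection{First integrals}
We identify $TB$ with $T^*B$ by means of the metric. A function on $T^*B$ is \emph{rational in the momenta} if it is a quotient of two fibrewise polynomials with analytic coefficients.

\begin{proof}[Proof of Theorem \ref{criteria}(b)]
Suppose that the rational integrals over $B$ commute and that $B$ has a hidden rotation. Put $\phi=(\phi_1,\dots,\phi_r)$, and let $\phi^{(j)}(y,\xi)\in\bR^r$ be the $j$th derivative of $\phi(\exp_yt\xi)$ at $t=0$. It is polynomial in $\xi$. Let $m$ be the largest integer for which
\[
\Pi=\phi^{(0)}\wedge\dots\wedge\phi^{(m-1)}
\]
is not identically zero. Since $\sum\phi_i(\exp_yt\xi)\ip{Y_i(y)}{\xi}=0$ for all small $t$, we have $m<r$. Wherever $\Pi\neq0$ the vector $\phi^{(m)}$ is a combination of its predecessors, so the derivative of $\Pi$ along the geodesic flow is a multiple of $\Pi$. The ratios of the coordinates of $\Pi$ are therefore rational integrals.

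Take an open set on which the map given by these ratios and the energy $|\xi|^2$ is analytic and has constant rank. Let $\Sigma$ be a level set of the map in this open set. The integrals commute, so $\Sigma$ is a coisotropic submanifold. For $(y,\xi)\in\Sigma$ the vector $\phi(y)$ lies in the fixed proper subspace of $\bR^r$ determined by $\Pi$. So a non-zero analytic function vanishes on the projection of $\Sigma$ to $B$. After passing to an open subset of $\Sigma$ on which the projection has constant rank, we may assume that its image lies in a hypersurface $z=0$ with $dz\neq0$.

The Hamiltonian field of a function vanishing on a coisotropic submanifold is tangent to that submanifold. The flow of $z$ is $(y,\xi)\mapsto(y,\xi-t\,dz)$, so $|\xi-t\,dz|^2$ is constant for small $t$. This is impossible since $dz\neq0$.
\end{proof}

\subsection{Several geodesics between two points}
We first show that the coefficients of a hidden rotation can be chosen to be globally defined. A function is called meromorphic if it is locally a quotient of analytic functions.

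\begin{lem}\label{global}
Let $\M$ be simply connected and not rotation-free, and let $B$ be a ball. Then there are linearly independent meromorphic functions $\phi_i$ on $\M$, and analytic vector fields $Y_i$ on $B$, not all zero, with $\sum\phi_i(x)\ip{Y_i(y)}{\nabla_yf}=0$ on $B\times B$.
\end{lem}

\begin{proof}
Consider the space of linear relations over $\K(B,B)$ among the $\partial f/\partial y_a$, and take its basis in reduced echelon form. Write each entry as $\psi=P/Q$ with $P,Q$ separable. For $y$ in a dense open set $B^*\subseteq B$ none of the functions $Q(\cdot,y)$ is zero, so the \emph{slices} $\psi(\cdot,y)$ are defined. For a non-empty open set $O\subseteq B^*$ let $\bL(O)$ be the field generated over $\bR$ by the slices of all entries at all points of $O$.

Fix an entry $\psi$, and write $P=\sum a_i(x)b_i(y)$ and $Q=\sum c_i(x)b_i(y)$. Consider the linear equations
\[
\sum a_i'\,b_i(y)=\psi(\cdot,y)\sum c_i'\,b_i(y),\qquad y\in O,
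\]
for unknown meromorphic functions $a_i',c_i'$ of $x$. The coefficients lie in $\bL(O)$, so the solution space is spanned by solutions with entries in $\bL(O)$. For any solution, the functions $P'=\sum a_i'b_i$ and $Q'=\sum c_i'b_i$ satisfy $P'Q=PQ'$ on $B\times B$, by analyticity. Let $y_0\in B^*$. Since $(a,c)$ is a solution, some solution over $\bL(O)$ has $Q'(\cdot,y_0)\neq0$. Then $\psi=P'/Q'$ and $\psi(\cdot,y_0)\in\bL(O)$.

This has two consequences. First, $\bL(O)$ does not depend on $O$, and we denote it by $\bL_B$. Secondly, clearing the denominators $Q'$ in one basis vector gives a relation of the required form with every $\phi_i\in\bL_B$.

A change of coordinates acts on each slice of the relation space by an invertible real matrix, so it does not alter $\bL_B$. If $B'\subseteq B$ is a ball then, by Lemma \ref{shrink}, the relation space for $B'$ has the same echelon basis. So restriction is a bijection $\bL_B\to\bL_{B'}$. The elements of $\bL_B$ can therefore be continued along every path in $\M$, and they extend to $\M$ by the monodromy theorem.
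\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}(c)]
Being rotation-free is a local property, so we may pass to the universal cover. Let the $d$ geodesics run from $y_0$ to $x_0$. Suppose that $\M$ is not rotation-free, and apply Lemma \ref{global} to a ball about $y_0$. Choose $y$ close to $y_0$ with the $Y_i(y)$ not all zero. There are linearly independent vectors $\xi_1,\dots,\xi_d\in T_y\M$ with $\exp_y\xi_j=x_0$, at each of which $\exp_y$ is a local diffeomorphism.

The domain of $\exp_y$ is connected, and $\exp_y$ is a local diffeomorphism on a dense open part of it. So
\[
\xi\mapsto\sum\phi_i(\exp_y\xi)\ip{Y_i(y)}{\xi}
\]
is meromorphic on this domain. It vanishes near $0$ and therefore vanishes identically. For almost every $x$ near $x_0$, the vector $\sum\phi_i(x)Y_i(y)$ is thus orthogonal to the $d$ preimages of $x$ near $\xi_1,\dots,\xi_d$, and so is zero. This contradicts the independence of the $\phi_i$.
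\end{proof}

\subsection{Two examples}

\begin{lem}\label{ellipsoid}
Let $0<a_0\leq a_1<a_2<\dots<a_d$. The ellipsoid $\sum_{i=0}^dx_i^2/a_i^2=1$ is rotation-free. It has type $0$ if $a_0<a_1$ and type $1$ if $a_0=a_1$.
\end{lem}

\begin{proof}
For $1\leq i\leq d$ let $\gamma_i$ be the half ellipse in the $(x_0,x_i)$-plane, with $x_i\geq0$, which joins the ends of the $x_0$-axis. These are homotopic geodesics with orthogonal initial velocities. By Theorem \ref{criteria}(c) it suffices to show that their ends are not conjugate.

Geodesics satisfy $x_j''=-\mu x_j/a_j^2$ for all $j$, with a common multiplier $\mu>0$. So the components of a normal Jacobi field along $\gamma_i$ satisfy $J''=-\mu J/a_j^2$, where $j\neq0,i$. Suppose that a non-zero solution $J$ vanishes at both ends. If it has no other zero then Sturm comparison with $x_i$ gives $a_j=a_i$, which is false. If it has another zero then, since $a_0\leq a_j$ and $x_0$ is not proportional to $J$, Sturm comparison gives two zeros of $x_0$ on $\gamma_i$. However $x_0$ has only one.

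Local Killing fields extend to the whole ellipsoid by Theorem \ref{nomizu}. Every isometry of a closed hypersurface with definite second fundamental form is induced by an isometry of $\bR^{d+1}$ \cite[Chapter 12]{Spi}. This gives the type.
\end{proof}

Condition (c) persists under $C^2$-small changes of the metric. Also, the arcs $\gamma_i$ lie in a closed $d$-disc in the ellipsoid, and this disc can be inserted into any $d$-manifold. By analytic approximation, every closed manifold of dimension at least $2$ carries a non-empty $C^2$-open set of rotation-free analytic metrics.

\begin{lem}\label{sol}
The manifold $\mathrm{Sol}$, that is $\bR^3$ with the metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$, is rotation-free and has type $3$.
\end{lem}

\begin{proof}
The fields $\partial_x$, $\partial_y$ and $\partial_z+x\partial_x-y\partial_y$ are Killing fields. So the geodesic leaving the origin with velocity $(a,b,c)$ satisfies
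\[
x'=ae^{2z},\qquad y'=be^{-2z},\qquad z'=c-ax+by .
\]
In particular every non-constant geodesic is injective. If the geodesic passes through $(x,y,z)$ then conservation of energy gives
\[
(c-ax+by)^2+a^2e^{2z}+b^2e^{-2z}=a^2+b^2+c^2 .
\]
This is a conic in $[a:b:c]$, and it is non-degenerate when $y^2(e^{2z}-1)+x^2(e^{-2z}-1)\neq0$.

The geodesic $t\mapsto(t,t,0)$ has the Jacobi field $(1-\cos2t,\cos2t-1,\sin2t)$, which vanishes at $0$ and $\pi$. So there is a non-empty open set of points joined to the origin by a geodesic of positive index. In this set choose a regular value of the exponential map for which the conic is non-degenerate.

The space of paths from the origin to this point is contractible, and it has the homotopy type of a complex with one cell for each geodesic \cite[Theorem 17.3]{Mil}. There is a minimising geodesic and one of positive index. A complex with exactly two cells is not contractible, so there is a third geodesic. By injectivity the three initial velocities are pairwise non-parallel. They give three distinct points of a non-degenerate conic, and so they are linearly independent. Theorem \ref{criteria}(c) applies, and Lemma \ref{isotropy} gives $k=3$.
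\end{proof}

\section{Minimal rigidity on rotation-free manifolds}\label{s:main}

We can now prove the main theorem. We state it first without any condition on the fundamental group.

\begin{thm}\label{general}
Let $(G,p)$ be a generic geodesic framework on a rotation-free manifold $\M$ of dimension $d$. Then $(G,p)$ is independent if and only if
\[
|E(H)|\leq d|V(H)|-k(H)
\]
for every connected subgraph $H$. It is isostatic if and only if, in addition, $|E|=d|V|-k_0$, where $k_0$ is the dimension of the space of global Killing fields of $\M$.
\end{thm}

\begin{proof}
By Lemma \ref{isotropy} the Killing flexes of $(H,p)$ form a space of dimension $k(H)$, so the inequalities are necessary. A dependent framework contains a circuit, and by Theorem \ref{circuits} this violates its inequality. Finally, the global Killing fields restrict to a space of flexes of dimension $k_0$, while the flexes of an independent framework form a space of dimension $d|V|-|E|$.
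\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $k(H)=k_0=k\leq d$ for every connected $H$, so the conditions of Theorem \ref{general} say that $G$ is $(d,k)$-tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Let $\M$ be simply connected. If the curvature is not constant then Theorems \ref{main} and \ref{criteria}(a) apply. If it is constant then $k=3$, and $\M$ has a locally isometric developing map to the model plane or sphere. This map takes bars to bars and preserves rigidity matrices. The ends of a bar in the model are neither equal nor antipodal, so its row is a non-zero multiple of the usual one, and no non-zero Killing field vanishes at both ends. The result then follows from Theorem \ref{laman}.

Now let $\M$ be closed, with non-constant curvature and negative Euler characteristic. It suffices to show that $k=0$. Local Killing fields are tangent to the level curves of the curvature, so $k\leq1$ by Lemma \ref{isotropy}. If $k=1$ then they define a line field on $\M$ whose singularities are isolated and have index $1$. This contradicts the Poincar\'e--Hopf theorem.
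\end{proof}

Lemmas \ref{ellipsoid} and \ref{sol} give the following explicit cases.

\begin{cor}
The generically isostatic graphs on a $d$-dimensional ellipsoid with distinct axes are the $(d,0)$-tight graphs. If only the two shortest axes coincide they are the $(d,1)$-tight graphs. In $\mathrm{Sol}$ they are the edge-disjoint unions of three spanning trees.
\end{cor}

Berger \cite{Ber} showed that a universal relation among the mutual distances of $d+2$ points forces constant curvature. For rotation-free manifolds we obtain the exact number of independent distances among any number of points.

\begin{cor}\label{complete}
Let $\M$ be as in Theorem \ref{main}. Every generic framework on $\M$ whose graph is $2d$-edge-connected, with at least two vertices, is infinitesimally rigid. The rigidity matrix of a generic framework with graph $K_n$ has rank $\min\{\binom n2,\,dn-k\}$.
\end{cor}

\begin{proof}
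A $2d$-edge-connected graph on $n\geq2$ vertices has at least $dn$ edges and contains $d$ edge-disjoint spanning trees. These trees, together with $d-k$ further edges, form a spanning $(d,k)$-tight subgraph. This applies to $K_n$ when $n>2d$. When $n\leq2d$ the graph $K_n$ is $(d,d)$-sparse, and so it is independent by Theorem \ref{general}.
\end{proof}

\section{Straight bars on algebraic varieties}\label{s:straight}

In this section $\M$ is a connected analytic submanifold of $\bR^N$ of dimension $d$. As in \cite{NOP1,NOP2}, a flex of $(G,p)$, for $p\in\M^V$, is a family of vectors $u_v\in T_{p_v}\M$ with $\ip{p_v-p_w}{u_v-u_w}=0$ for each edge $vw$. Generic and independent frameworks are defined by the ranks of this linear system, as before. The manifolds considered below have no tangential rigid motions, so an isostatic framework is an independent one with no non-zero flex.

The squared Euclidean distance is itself separable, so the method of Section \ref{s:circuits} does not apply. We use instead the following hypothesis.
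\begin{itemize}
\item[$(*)$] No non-zero $d$-form on $\bR^N$ with polynomial coefficients of degree at most $d+1$ restricts to zero on $\M$.
\end{itemize}
The determinant in the next lemma generalises the one used for the Henneberg $2$ move in \cite[Section 6]{NOP2}. The strategy of showing that vertices of a circuit are fixed, and then pinning them, is adapted from \cite{JNT}.

A vertex is \emph{pinned} by requiring its velocity to be zero, that is, by deleting its columns. The other vertices are \emph{free}. Under $(*)$ the manifold $\M$ lies in no hyperplane. So we may compute generic ranks at a point $p$ with the following three properties. The matrix of each subgraph, with any set of pins, has its greatest rank at $p$. Any $N+1$ or fewer joints are affinely independent. For each $v$, any $d$ or fewer of the vectors $p_v-p_w$, $w\neq v$, have linearly independent projections to $T_{p_v}\M$.

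\begin{lem}\label{fixed}
Assume $(*)$ and let $N\geq2d$. Let $H$ be a circuit for some set of pins, and let $v$ be a free vertex of degree $m\leq2d$ in $H$. Then every flex of the pinned framework $(H,p)$ vanishes at $v$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_m$ be the positions of the neighbours of $v$. The row dependence of $H$ involves every edge at $v$, so $m=d+j$ with $1\leq j\leq d$. Let $\Phi$ be the space of flexes of the pinned framework $(H-v,p)$. For $x\in\bR^N$ define linear maps $A_x:\bR^N\to\bR^m$ and $C_x:\Phi\to\bR^m$ by
\[
(A_x\xi)_i=\ip{x-p_i}{\xi},\qquad (C_xu)_i=\ip{p_i-x}{u_i}.
\]
The rows of $H-v$ are independent, and those of $H$ are dependent wherever $v$ is placed on $\M$. So $A_x(T_x\M)+C_x(\Phi)$ has dimension at most $m-1$ for all $x\in\M$, with equality at $x=p_v$.

For $u^1,\dots,u^j\in\Phi$ define a $d$-form $\Theta$ on $\bR^N$ by
\[
\Theta_x(\xi_1,\dots,\xi_d)=\det(A_x\xi_1,\dots,A_x\xi_d,C_xu^1,\dots,C_xu^j).
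\]
It restricts to zero on $\M$. Laplace expansion gives
\[
\Theta=\sum_{|I|=j}\pm\,c_I(x)\bigwedge_{i\notin I}\ip{x-p_i}{dx},
\]
where $c_I$ is the minor of $(C_xu^1,\dots,C_xu^j)$ with row set $I$. Each $c_I$ has degree at most $j$. Each wedge product has coefficients of degree at most $1$, since $\ip{x}{dx}$ can occur only once in a non-zero term. Hence $\Theta=0$, by $(*)$.

Since $m\leq N$, the covectors $\ip{x-p_i}{dx}$ are linearly independent at $x=p_v$, and so every $c_I(p_v)$ is zero. Thus $C_{p_v}$ has rank at most $j-1$. The sum $A_{p_v}(T_{p_v}\M)+C_{p_v}(\Phi)$ has dimension $d+j-1$, so it is direct and $A_{p_v}$ is injective on $T_{p_v}\M$. A flex of $H$ consists of $u_v\in T_{p_v}\M$ and $u\in\Phi$ with $A_{p_v}u_v+C_{p_v}u=0$. It follows that $u_v=0$.
\end{proof}

\begin{thm}\label{forms}
Assume $(*)$ and let $N\geq2d$. A generic framework with straight bars is independent on $\M$ if and only if its graph is $(d,0)$-sparse. It is isostatic if and only if its graph is $(d,0)$-tight.
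\end{thm}

\begin{proof}
Sparsity is clearly necessary, and the second claim follows from the first. For sufficiency we prove a stronger statement, by induction on the number of free vertices. The statement is that a pinned framework is independent if every edge set $F$ meets at least $|F|/d$ free vertices.

Suppose that such a framework contains a circuit $H$, and let $W$ be the set of free vertices of $H$. Since $|E(H)|\leq d|W|$, the circuit has a non-zero flex, and some vertex of $W$ has degree at most $2d$ in $H$. Let $W'\subsetneq W$ be the set of free vertices of degree greater than $2d$. By Lemma \ref{fixed} the flex is supported on $W'$.

Each $S\subseteq W'$ meets at least $d|S|$ edges of $H$. By Hall's theorem we can assign $d$ incident edges to each vertex of $W'$, with no edge used twice. These $d|W'|$ edges satisfy the counting condition when all vertices outside $W'$ are pinned. By induction their square matrix is non-singular. So the flex is zero, a contradiction.
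\end{proof}

It remains to verify $(*)$ for complete intersections. We use the following form of de Rham's lemma.

\begin{thm}[Saito \cite{Sai}]\label{saito}
Let $\omega_1,\dots,\omega_c$ be elements of a free module $T$ of finite rank over a Noetherian ring $R$. Let $I$ be the ideal generated by the coefficients of $\omega_1\wedge\dots\wedge\omega_c$. If $l<\operatorname{depth}_IR$ then every $\sigma\in\bigwedge^lT$ with $\sigma\wedge\omega_1\wedge\dots\wedge\omega_c=0$ lies in $\sum_i\omega_i\wedge\bigwedge^{l-1}T$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{straight}]
Let $F_1,\dots,F_c$ be the defining forms, in homogeneous coordinates $z_0,\dots,z_N$ with $x_i=z_i/z_0$. A smooth complete intersection of positive dimension is irreducible. So $R=\bC[z]/(F_1,\dots,F_c)$ is a Cohen--Macaulay domain of dimension $d+1$, and $\M$ is Zariski dense in the variety. The coefficients of $dF_1\wedge\dots\wedge dF_c$ have no common zero on the affine cone except the origin. They therefore generate an ideal of depth $d+1$ in $R$.

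Let $\Theta$ be a $d$-form with coefficients of degree at most $d+1$ which restricts to zero on $\M$. Let $\sigma$ be $z_0^{2d+2}$ times its pullback under $x_i=z_i/z_0$. The coefficients of $\sigma$ are homogeneous polynomials of degree $d+2$, and the contraction of $\sigma$ with the Euler field $\sum z_i\partial_{z_i}$ is zero. Also $\sigma$ restricts to zero on the cone, so $\sigma\wedge dF_1\wedge\dots\wedge dF_c=0$ over $R$. Theorem \ref{saito} gives polynomial forms $\eta_i,\tau_i$ with
\[
\sigma=\sum dF_i\wedge\eta_i+\sum F_i\tau_i .
\]

Keep only the terms whose coefficients have degree $d+2$. Since $\deg F_i\geq d+3$, we may take every $\tau_i$ to be zero and every $\eta_i$ to be constant. So $\sigma$ is closed. By Cartan's formula its Lie derivative along the Euler field vanishes. This derivative is $(2d+2)\sigma$, so $\Theta=0$. Thus $(*)$ holds, and Theorem \ref{forms} completes the proof.
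\end{proof}

If $N<2d$ then $K_{N+2}$ is $(d,0)$-sparse and is dependent in $\bR^N$. So the bound $N\geq2d$ cannot be lowered for any $\M$.

\section{Extensions}

Some hypothesis excluding rotations is needed in Theorem \ref{main}. Suppose that $\M$ is simply connected, that $k\leq d$, and that each point is a zero of some non-zero Killing field. Take two copies of $K_{2d+1}$ with one common vertex. This graph has a spanning $(d,k)$-tight subgraph, as in Corollary \ref{complete}. It is nevertheless generically flexible, since one copy can be rotated about the common joint.

We do not know whether a manifold with a hidden rotation must have such Killing fields locally. By Theorem \ref{criteria}(a) it must when $d=2$. A positive answer for $d\geq3$ would reduce the hypothesis of Theorem \ref{main} to the triviality of the generic isotropy algebra. In particular the $(d,0)$-tight characterisation would then hold on every analytic manifold of type $0$.

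Analyticity cannot simply be dropped, since a smooth metric with no global Killing field may be flat on an open set. Simplicity of the graph is used in Lemmas \ref{pair} and \ref{strong}, and frameworks in which two joints are linked by several geodesics would need a further idea.

The $(2,0)$-tight count is conjectured in \cite{DLM} for shortest geodesics on closed hyperbolic surfaces, where rigidity depends on the placement. Theorem \ref{surfaces} establishes this count, for almost all placements, for every analytic metric of non-constant curvature on these surfaces. It does not cover the hyperbolic metrics themselves.

Finally, we do not expect the degree bound in Theorem \ref{straight} to be optimal. It would be interesting to determine the varieties of low degree in $\bR^N$, $N\geq2d$, on which the count is correct for straight bars, including those with tangential rigid motions.

\end{document}
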